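\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\def\ph{\varphi}\def\ps{\psi}\def\ka{\kappa}\def\om{\omega}\def\de{\delta}
\def\si{\sigma}\def\la{\lambda}\def\ta{\tau}\def\p{\partial}\def\na{\nabla}
\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cE{\mathcal E}
\def\ddb{i\partial\bar\partial}
\let\on=\operatorname
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Sobolev Metrics on the Space of K\"ahler Potentials]
{Completeness and Smooth Minimizing Geodesics for Sobolev Metrics
on the Space of K\"ahler Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Sobolev metrics with constant coefficients on the space of K\"ahler
potentials of a compact K\"ahler manifold of dimension $n$. They are higher order
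versions of the Mabuchi and Calabi metrics. If the order is at least $n^2+3n+3$,
then geodesics with smooth initial data stay smooth for all time, any two smooth
potentials are joined by a smooth minimizing geodesic, and the metric completion
is a space of Sobolev potentials. For $n\le2$ the same holds from the order $n+1$
on. The proof bounds the volume density and the curvature on metric balls.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\om)$ be a compact connected K\"ahler manifold of complex dimension $n$.
The space of K\"ahler potentials
\[
\cH=\{\ph\in C^\infty(X,\mathbb R):\om_\ph=\om+\ddb\ph>0\}
\]
carries three classical Riemannian metrics, named after Mabuchi, Dirichlet and
Calabi. They are \emph{canonical}: the inner product at $\ph$ is built from
$\om_\ph$ alone, so it involves no reference metric and is preserved by the
automorphisms fixing $[\om]$.

For the Mabuchi metric two potentials are joined by a weak geodesic \cite{Chen},
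but in general by no smooth one \cite{LV}, and the initial value problem is
ill-posed \cite{RZ}. The Calabi metric makes the K\"ahler class a piece of a
sphere \cite{Calamai}, which geodesics leave in finite time. For the Dirichlet
metric and for combinations of the three, short time existence of geodesics was
proved in \cite{CPZ}. To our knowledge no canonical metric on $\cH$ has been shown
to be geodesically complete. We prove that adding enough derivatives to the
classical metrics restores the completeness statements of the Hopf--Rinow theorem.

\begin{theorem}\label{main}
Let $s$ be an integer such that
\begin{equation}\label{order}
s\ge n+1\quad\text{if }n\le2\,,\qquad s\ge n^2+3n+3\quad\text{if }n\ge3\,,
\end{equation}
and equip $\cH$ with the metric
\begin{equation}\label{metric}
G_\ph(\ps,\ps)=\int_X\sum_{j=0}^s
\Big(a_j|\na^j\ps|^2+b_j|\na^j\ddb\ps|^2\Big)\ud\mu_\ph\,,
\end{equation}
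where $a_j,b_j\ge0$ are constants and $a_0,a_s,b_s>0$. Then:
\begin{enumerate}
\item Every $(\ph_0,\ps_0)\in\cH\times C^\infty(X)$ is the initial value of a
unique geodesic $\mathbb R\to\cH$, and this geodesic is smooth on
$\mathbb R\times X$.
\item Any two points of $\cH$ are joined by a length minimizing geodesic that is
smooth on $[0,1]\times X$.
\item The metric completion of $\cH$ is
$\cH^{s+2}=\{\ph\in H^{s+2}(X):\om_\ph>0\}$. It is a geodesically complete Hilbert
manifold in which any two points are joined by a minimizing geodesic.
\end{enumerate}
\end{theorem}

In \eqref{metric} the connection $\na$ and the norms are those of $\om_\ph$, and
$\mu_\ph=\om_\ph^n/\int_X\om^n$. We call $s$ the order of $G$. Up to constant
factors the terms with coefficients $a_0$, $a_1$ and $b_0$ are the Mabuchi,
Dirichlet and Calabi metrics. No assumption is made on $X$ or on $[\om]$. The
order $n+1$ is the lowest one for which $H^{s+2}$ embeds in $C^2$, and hence the
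lowest for which (3) makes sense.

Theorem \ref{main} is the K\"ahler counterpart of Mumford's conjecture that Sobolev
metrics of high order on spaces of immersions are complete; see \cite{BMW} for its
history. That conjecture was proved for curves in \cite{BMM,Bruveris15}, and for
surfaces, with curvature weights in the metric, in \cite{BMW}. As in these papers,
completeness will follow from estimates that are uniform on metric balls.

\begin{theorem}\label{balls}
Let $G$ be as in Thm.~\ref{main}. For every metric ball $B$ of
$(\cH,\on{dist}^G)$ there is a constant $C$ such that
\[
C^{-1}\om\le\om_\ph\le C\om\,,\qquad
\|\ps\|_{H^{s+2}}^2\le C\,G_\ph(\ps,\ps)
\]
for all $\ph\in B$ and $\ps\in C^\infty(X)$.
\end{theorem}

The difficulty is that the Sobolev constant of $\om_\ph$ is unbounded on $\cH$, and
$G$ has no weights to compensate for this. Put $M=1+\max\log(\om_\ph^n/\om^n)$.
Sobolev inequalities under bounds on the volume density are known
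\cite{GPSS,GT}; we need the dependence on the bound, and we show that the constant
in the embedding into $L^\infty$ is $O(M^{n/2})$. Along a path of unit speed this
gives $\dot M\lesssim M^{n/2}$, which settles the case $n\le2$.

For $n\ge3$ this inequality allows blow-up. We then bound $M$ by a power of the
maximum $\ka$ of the modulus of the holomorphic sectional curvature. The main step,
Lem.~\ref{key}, shows that the variation of $\ka$ is controlled by arbitrarily high
derivatives of $\ps$, each further derivative gaining a factor $\ka^{-1/2}$. For
large $s$ this gain outweighs the loss in the Sobolev inequality. We do not know
whether the theorems hold for $n\ge3$ and $n+1\le s<n^2+3n+3$.

\section{Background Material and Notation}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $(X,\om)$, on the
coefficients of $G$ and on the number of derivatives involved. Any further
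dependence is shown by a subscript. For $\ph\in\cH$ let $g=g_\ph$ be the Riemannian
metric of $\om_\ph$, and set
\[
F=\log\frac{\om_\ph^n}{\om^n}\,,\qquad M=M(\ph)=1+\max_XF\ge1\,.
\]
The norms $\|T\|_{L^p}$ and $\|T\|_{H^j(\ph)}=\sum_{i\le j}\|\na^iT\|_{L^2}$ are
taken with $g_\ph$ and $\mu_\ph$, whereas $H^j$ without an argument refers to
$\om$. By $S*T$ we mean a sum of contractions of $S\otimes T$ with constant
coefficients.

If $u$ is smooth on $Y\times[0,1]$ with $Y$ compact, then $\max_Yu(\cdot,t)$ is
Lipschitz in $t$, and for almost every $t$ its derivative equals $\p_tu(y,t)$ at
any maximum point $y$. We use this without further comment.

\subsection{Curvature and Variational Formulae}
Tensors are extended complex linearly, and $v\in T^{1,0}X$ is a unit vector if
$g(v,\bar v)=1$. Our conventions are $R(A,B)=[\na_A,\na_B]-\na_{[A,B]}$,
$R(A,B,C,D)=g(R(A,B)C,D)$ and $\na T(A,\dots)=(\na_AT)(\dots)$. An endomorphism
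$\Omega$ acts on covariant tensors by
$(\Omega\cdot T)(C_1,\dots,C_j)=-\sum_iT(\dots,\Omega C_i,\dots)$. The Ricci
identity reads
\begin{equation}\label{ricci}
\na^2T(A,B,\cdot)-\na^2T(B,A,\cdot)=R(A,B)\cdot T\,.
\end{equation}
On a K\"ahler manifold $R(A,B)$ preserves types, and it vanishes if $A$ and $B$
have the same type. For $A,B,C,D,E\in T^{1,0}X$, the quantity
$R(A,\bar B,C,\bar D)$ is symmetric in $A,C$ and in $B,D$, and
$(\na_ER)(A,\bar B,C,\bar D)$ is symmetric in $E,A,C$. The holomorphic sectional
curvature and its maximal modulus are
\[
Q(v)=\frac{R(v,\bar v,v,\bar v)}{g(v,\bar v)^2}\,,\qquad
\ka=\ka(\ph)=\max_{\mathbb P(T^{1,0}X)}|Q|\,.
\]
By polarization $|R|\lesssim\ka$.

We denote by $D_\ps$ the derivative with respect to $\ph$ in the direction $\ps$.
Then $h=D_\ps g$ is the $(1,1)$-part of $\na^2\ps$, and $|D_\ps F|\lesssim|h|$. In
holomorphic coordinates $R(\p_i,\p_{\bar j})\p_k=-\p_{\bar j}\Gamma_{ik}^l\,\p_l$
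and $D_\ps\Gamma_{ik}^l=g^{l\bar q}\na_ih_{k\bar q}$. Hence for a unit vector $v$,
\begin{equation}\label{varQ}
D_\ps Q(v)=-\na^4\ps(\bar v,v,v,\bar v)-Q(v)\,\na^2\ps(v,\bar v)\,.
\end{equation}

\subsection{The Monge--Amp\`ere Equation}
We will use four known results.
\begin{itemize}
\item[(A)] \cite{Yau} If $f>0$ is smooth and $\int f\ud\mu_0=1$, there is
$w\in\cH$ with $\om_w^n=f\om^n$ and $\max w=0$.
\item[(B)] \cite{Tian} There are $\alpha,C>0$ such that
$\int e^{-2\alpha(u-\max u)}\ud\mu_0\le C$ for all $u\in\cH$. In particular
$\max u-\int u\ud\mu_0\lesssim1$.
\item[(C)] \cite{Kolodziej} The oscillation of $w$ in (A) is bounded in terms of
$(X,\om)$ and an upper bound for $\int f^2\ud\mu_0$.
\item[(D)] \cite[Thm.~3]{Darvas} If $d_2$ is the geodesic distance of the Mabuchi
metric $\int\ps^2\ud\mu_\ph$, then
$\int\ph^2\ud\mu_0+\int\ph^2\ud\mu_\ph\lesssim d_2(0,\ph)^2$ for all $\ph\in\cH$.
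\end{itemize}
The next three lemmas compare $\ph$ with solutions of auxiliary Monge--Amp\`ere
equations, a method developed in \cite{CC,GPT}. The first is a known consequence
of (A)--(C), and we include the short argument.

\begin{lemma}\label{osc}
For all $\ph\in\cH$ we have $\on{osc}\ph\lesssim M$.
\end{lemma}

\begin{proof}
Assume $\max\ph=0$ and solve $\om_w^n=c\,e^{-\alpha\ph}\om^n$. By (B) the
normalizing constant satisfies $1\lesssim c\le1$ and the density is bounded in
$L^2(\mu_0)$. So $\on{osc}w\lesssim1$ by (C). At a minimum point $x$ of $\ph-w$ we
have $\om_\ph\ge\om_w$, hence $e^M\ge c\,e^{-\alpha\ph(x)}$ and
$-\ph(x)\lesssim M$. Finally $\ph\ge\ph(x)-\on{osc}w$.
\end{proof}

\begin{lemma}\label{barrier}
Let $\ph\in\cH$, $0<\de\le\frac14$, and let $E\subseteq X$ be compact with
$\mu_\ph(E)\le\de$. Then there is $w\in\cH$ with
\[
0\le-w\lesssim M+\log\tfrac1\de\,,\qquad 2\de\,\om_w^n\ge\om_\ph^n\ \text{ on }E\,.
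\]
\end{lemma}

\begin{proof}
Choose a smooth $\chi_0:X\to[0,1]$ with $\chi_0=1$ on $E$ and
$\int\chi_0\ud\mu_\ph\le3\de/2$. Put $\chi=\chi_0+\de/2$, so that
$I=\int\chi\ud\mu_\ph\in[\de/2,2\de]$. Solve $\om_w^n=I^{-1}\chi\,\om_\ph^n$ with
$\max w=0$. Since $M(w)\le M+\log(4/\de)$, Lem.~\ref{osc} gives the bound on $w$.
\end{proof}

\begin{lemma}\label{sublinear}
For all $\ph\in\cH$ we have
$\on{osc}\ph\lesssim\big(1+d_2(0,\ph)\big)M^{n/(n+2)}$.
\end{lemma}

\begin{proof}
By (B) and (D), $\max\ph\lesssim1+d_2(0,\ph)$. Set
\[
\de=\tfrac14M^{-2n/(n+2)}\,,\qquad a=1+\de^{-1/2}\|\ph\|_{L^2}\,,\qquad
\theta=(2\de)^{1/n}<1\,.
\]
The set $E=\{\ph\le-a\}$ has $\mu_\ph(E)\le\de$; let $w$ be given by
Lem.~\ref{barrier}. At a minimum point $x$ of $\ph-\theta w$ we have
$\om_\ph\ge(1-\theta)\om+\theta\om_w$, and therefore $\om_\ph^n>2\de\,\om_w^n$.
Thus $x\notin E$, and $\ph-\theta w\ge-a$ everywhere. It follows that
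$-\min\ph\lesssim a+\theta M$, and we conclude with (D).
\end{proof}

\subsection{Sobolev Inequalities}
Two interpolation inequalities hold for tensors on any closed Riemannian manifold,
with constants independent of the metric:
\begin{equation}\label{interp}
\|\na T\|_{L^2}^2\lesssim\|T\|_{L^2}\|\na^2T\|_{L^2}\,,\qquad
\|\na^jT\|_{L^{2s/j}}\lesssim\|T\|_{L^\infty}^{1-j/s}\|\na^sT\|_{L^2}^{j/s}\,,
\end{equation}
where $0\le j\le s$. The first is an integration by parts and the second is in
\cite[Sect.~12]{Hamilton}. The constant in the embedding into $L^\infty$ does
depend on the metric, and we estimate it as follows.

\begin{lemma}\label{sobolev}
For all $\ph\in\cH$ and all smooth tensor fields $T$,
\[
\|T\|_{L^\infty}\lesssim M^{n/2}\,\|T\|_{H^{n+1}(\ph)}\,.
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $f\ge0$ be Lipschitz with $\mu_\ph\{f>0\}\le\de\le\frac14$. We
claim that
\begin{equation}\label{FK}
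\int f^2\ud\mu_\ph\lesssim\de^{1/n}\big(M+\log\tfrac1\de\big)
\int|\na f|^2\ud\mu_\ph\,.
\end{equation}
Approximating $f$ by $(f-\varepsilon)_+$, we may assume that $E=\on{supp}f$ has
measure at most $\de$. Take $w$ from Lem.~\ref{barrier} and put $u=w-\ph$. On $E$
the inequality of arithmetic and geometric means gives
\[
\tfrac12\Delta u=\on{tr}_{\om_\ph}\om_w-n\ge n(2\de)^{-1/n}-n\gtrsim\de^{-1/n}\,.
\]
Let $L=1+\on{osc}u\lesssim M+\log\frac1\de$ and $\rho=L+\max u-u\in[L,2L]$.
Expanding $\int\rho^2|\na(f/\rho)|^2\ge0$ yields
$\int|\na f|^2\ge\int f^2\rho^{-1}\Delta u$, which proves \eqref{FK}.

{\bf Step 2.} In the rest of the proof all integrals and norms are taken with
respect to $\tilde\mu=M^n\mu_\ph$. Put $\nu=n+\frac12$ and
$W(f)=\int|\na f|^2+f^2$. If $y=\tilde\mu\{f>0\}\le\frac14$, then the factor in
\eqref{FK} with $\de=yM^{-n}$ is
$\lesssim y^{1/n}(1+\log\frac1y)\lesssim y^{1/\nu}$. Hence
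\begin{equation}\label{FK2}
\int f^2\lesssim\tilde\mu\{f>0\}^{1/\nu}\,W(f)
\end{equation}
for every Lipschitz $f\ge0$, the case $y>\frac14$ being trivial.

{\bf Step 3.} We now use the standard truncation argument, see \cite{BCLS}. Let
$q=2\nu/(\nu-1)$, and for $j\in\mathbb Z$ put $f_j=\min\{(f-2^j)_+,2^j\}$ and
$c_j=2^{qj}\tilde\mu\{f>2^j\}$. Then $c_{j+1}\lesssim c_j^{1/\nu}W(f_j)$ by
\eqref{FK2}, and $\sum W(f_j)\le W(f)$. Summing gives
$(\sum c_j)^{2/q}\lesssim W(f)$, that is, $\|f\|_{L^q}^2\lesssim W(f)$. For
$2\le p<2\nu$ and $\frac1{p^*}=\frac1p-\frac1{2\nu}$ we apply this to $f^{p^*/q}$.
H\"older's inequality then gives
$\|f\|_{L^{p^*}}\lesssim_p\big\|\,|\na f|+f\big\|_{L^p}$. Using this $n$ times,
together with $|\na|T||\le|\na T|$, we obtain
\[
\big\|\,|\na T|+|T|\,\big\|_{L^{4\nu}}\lesssim\sum_{j\le n+1}\|\na^jT\|_{L^2}\,.
\]
Normalize the left hand side to be $1$ and let $m(t)=\tilde\mu\{|T|>t\}$, so that
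$m(1)\le1$. For $t'>t\ge1$, inequality \eqref{FK2} for $(|T|-t)_+$ and H\"older's
inequality give
\[
(t'-t)^2\,m(t')\lesssim m(t)^{1+1/(2\nu)}\,.
\]
By the De Giorgi--Stampacchia iteration, $m(t)=0$ for some $t\lesssim1$. Returning
from $\tilde\mu$ to $\mu_\ph$ produces the factor $M^{n/2}$.
\end{proof}

\section{Sobolev Metrics on K\"ahler Potentials}

From now on $G$ is given by \eqref{metric}, $s$ satisfies \eqref{order}, and
$k=s+2$.

\subsection{Smooth Potentials}
Write $\|\ps\|_\ph=G_\ph(\ps,\ps)^{1/2}$. Since $s\ge2$, the first inequality in
\eqref{interp} shows that
\begin{equation}\label{controls}
\|\ps\|_{H^s(\ph)}+\|h\|_{H^s(\ph)}\lesssim\|\ps\|_\ph\,,\qquad h=D_\ps g\,.
\end{equation}
Let $B_N\subset\cH$ be the set of endpoints of smooth paths that start at $0$ and
have length less than $N$. Such a path stays in $B_N$. As $\cH$ is convex, every
metric ball lies in some $B_N$.

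\subsection{Sobolev Potentials}
For real $r>n+2$ the set $\cH^r=\{\ph\in H^r:\om_\ph>0\}$ is open and convex in
$H^r$. We can write
\[
G_\ph(\ps,\ps)=\|P_\ph\ps\|_{H^0}^2\,.
\]
Here $P_\ph\ps$ is the list of the tensors $\sqrt{a_j}\,\na^j\ps$ and
$\sqrt{b_j}\,\na^j\ddb\ps$, each multiplied by $e^{F/2}$ and composed in every slot
with the endomorphism $(g_0^{-1}g_\ph)^{-1/2}$.

\begin{lemma}\label{smoothP}
For $r=k$ and $r=k-\frac12$ the map $\ph\mapsto P_\ph$ is smooth from $\cH^r$ to
$L(H^r,H^{r-k})$. In particular $G$ extends smoothly to $\cH^k$.
\end{lemma}

\begin{proof}
As $X$ has real dimension $2n$, multiplication $H^a\times H^b\to H^c$ is bounded if
$c\le\min(a,b)$, $a+b\ge0$ and $a+b-c>n$. Since $r-2>n$, smooth pointwise functions
of $g_\ph$ depend smoothly on $\ph$ as elements of $H^{r-2}$. Likewise the
Christoffel symbols depend smoothly on $\ph$ in $H^{r-3}$. Hence so does
$\na:H^b\to H^{b-1}$, for $\frac12\le b\le r-2$. We apply at most $s$ of these
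operators to $\ps$ and $\ddb\ps$, which lie in $H^{r-2}$, and then multiply by
elements of $H^{r-2}$.
\end{proof}

\subsection{Moving the Complex Structure}\label{moving}
Diffeomorphisms of $X$ do not act on $\cH$, but they act on $\ph$ jointly with the
complex structure $J$ and the form $\om$. Let $Z$ be a smooth real vector field
with flow $\chi_\ta$, and let $G^\ta$ be the metric \eqref{metric} associated with
$(\chi_\ta^*J,\chi_\ta^*\om)$. Then $\ph\mapsto\ph\circ\chi_\ta$ is an isometry
from $G$ to $G^\ta$. The proof of Lem.~\ref{smoothP} shows that $G^\ta_\ph$ is
smooth in $(\ta,\ph)$ on an open subset of $\mathbb R\times H^k$, because $\ta$
enters only through coefficients that are smooth on $\mathbb R\times X$.

If $u\in H^k$ and $\ta\mapsto u\circ\chi_\ta\in H^k$ is smooth near $0$, then
$Z^pu\in H^k$ for all $p$. Suppose that this holds for a finite family of fields
$Z$ whose restrictions include the coordinate fields of charts covering $X$. Then
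$u$ is smooth, since $\sum_i\p_i^{2p}$ is elliptic.

\section{Bounds on Metric Balls}

The aim of this section is to bound $M$ on $B_N$. We first show that a bound on the
curvature would suffice.

\begin{lemma}\label{Mkappa}
For $\ph\in B_N$ we have $M\lesssim_N\max(1,\ka)^{(n+2)/2}$.
\end{lemma}

\begin{proof}
Put $K=\max(1,\ka)$. There is a constant $C$ with $\on{Ric}(\om)\ge-C\om$ and
$\on{Ric}(\om_\ph)\le CK\om_\ph$. From $\ddb F=\on{Ric}(\om)-\on{Ric}(\om_\ph)$ we
get $\ddb(F+CK\ph)\ge-2CK\om$. Thus (B) applies to $(F+CK\ph)/(3CK)$. By Jensen's
inequality $\int F\ud\mu_0\le0$, and so $M\lesssim K(1+\on{osc}\ph)$. Since
$a_0>0$, we have $d_2(0,\ph)\lesssim N$. Now Lem.~\ref{sublinear} gives
$M\lesssim_NKM^{n/(n+2)}$.
\end{proof}

The next two lemmas are pointwise statements. For a general variation $h$ of a
Riemannian metric, the variation of $|\na R|^2$ contains terms of size
$|h||\na R|^2$, which would give only an exponential bound. For K\"ahler variations
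these terms can be removed.

\begin{lemma}\label{gradR}
At every critical point of the function $|\na R|^2$ on $X$,
\[
\big|D_\ps|\na R|^2\big|\lesssim|\na R|\big(|\na^5\ps|+|R|\,|\na^3\ps|\big)\,.
\]
\end{lemma}

\begin{proof}
Let $\si=\na^2\ps-h$ be the $(2,0)+(0,2)$-part of the Hessian. Then
$h=\frac12\mathcal L_{\on{grad}\ps}\,g-\si$. The Lie derivative changes $|\na R|^2$
by half its derivative along $\on{grad}\ps$, which vanishes at a critical point. So
we need only estimate the variation of $|\na R|^2$ in the direction $\si$, taken
among all Riemannian metrics.

The variation of the connection is linear in $\na\si$, and that of the
$(1,3)$-tensor $R$ is linear in $\na^2\si$. Hence the variation of $\na R$ is
$\lesssim|\na^3\si|+|R||\na\si|$. The variation of the norm adds terms
$\langle\na R,\si\lrcorner\na R\rangle$, where $\si\lrcorner$ denotes a contraction
of one index of $\si$ with one index of the other tensor. It remains to show that
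\begin{equation}\label{contr}
|\si\lrcorner\na R|\lesssim|\na^5\ps|+|R|\,|\na^3\ps|\,.
\end{equation}

Fix $B\in T^{1,0}X$, and for $A,C,D\in T^{1,0}X$ put
\[
p(A,C,D)=\si\big(R(A,\bar B)C,D\big)\,,\qquad S(A,C,D)=p(A,C,D)+p(A,D,C)\,.
\]
By \eqref{ricci}, $S(A,C,D)=\na^4\ps(\bar B,A,C,D)-\na^4\ps(A,\bar B,C,D)$. Since
$p$ is symmetric in its first two arguments,
\[
2p(A,C,D)=S(A,C,D)+S(C,A,D)-S(D,A,C)\,.
\]
For reasons of type, every non-zero component of $\si\lrcorner R$ is of the form
$\pm p$ or $\pm\bar p$. Therefore $\si\lrcorner R$ is the image of $\na^4\ps$ under
a parallel linear map. Differentiating this identity gives \eqref{contr} when $\si$
is contracted with one of the four indices of $R$. The second Bianchi identity
reduces the contraction with the derivative index to that case.
\end{proof}

\begin{lemma}\label{key}
Let $l\ge5$ be odd, and let $v\in T^{1,0}_xX$ be a unit vector with
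$|Q(v)|=\ka>0$. Then at $x$,
\[
|D_\ps Q(v)|\lesssim\ka^{(5-l)/2}\,|\na^{l-1}\ps|
+\ka^{(1-l)/2}\,|\na R|\,|\na^l\ps|\,.
\]
\end{lemma}

\begin{proof}
Put $\la=Q(v)=\pm\ka$, $\Omega=R(v,\bar v)$ and $\Xi=(\na_vR)(v,\bar v)$. We first
collect the consequences of maximality, and then use the Ricci identity to exchange
low derivatives of $\ps$ for high ones.

{\bf Step 1.} The endomorphism $\Omega$ is Hermitian on $T_x^{1,0}X$. Since $v$ is
a critical point of $Q$ on $\mathbb P(T^{1,0}_xX)$, we have $R(v,\bar v,v,\bar e)=0$
for $e\perp v$. Thus
\[
\Omega v=\la v\,,\qquad\Omega\bar v=-\la\bar v\,.
\]
Let $e\perp v$ be a unit eigenvector with eigenvalue $\la'=R(v,\bar v,e,\bar e)$.
As in Berger's curvature estimates, we average over a circle: the mean of
$Q(v+\zeta e)$ over $|\zeta|=1$ is $\frac14(Q(v)+Q(e))+\la'$. Since $|Q|\le\ka$,
\begin{equation}\label{gap}
|\la'|\le\tfrac32\ka\,.
\end{equation}

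Moving $v$ by parallel transport shows that $(\na_AR)(v,\bar v,v,\bar v)=0$ for all
real, and hence all complex, vectors $A$. Taking $A=v$ gives $\Xi v\perp v$. For
arbitrary $A\in T_x^{1,0}X$ the symmetries of $\na R$ give
\[
g(\Xi\bar v,A)=-(\na_vR)(v,\bar v,A,\bar v)=-(\na_AR)(v,\bar v,v,\bar v)=0\,.
\]
Since $\Xi$ preserves types, we have shown that
\begin{equation}\label{Xi}
\Xi\bar v=0\,,\qquad\Xi v\in T_x^{1,0}X\,,\qquad\Xi v\perp v\,.
\end{equation}

{\bf Step 2.} A \emph{word} $\xi=A_1\cdots A_j$ is a sequence of unit eigenvectors
of $\Omega$. Its \emph{weight} $\on{wt}\xi$ is the sum of their eigenvalues, and we
write $[\xi]=\na^j\ps(A_1,\dots,A_j)$. By \eqref{ricci},
\[
[v\bar v\xi]-[\bar vv\xi]=-\on{wt}\xi\;[\xi]\,.
\]
The words $v\bar v\xi$ and $\bar vv\xi$ have the same weight as $\xi$, so this can
be iterated. If $\xi$ has odd length $j\le l$ and $|\on{wt}\xi|\ge\ka/2$, we obtain
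\begin{equation}\label{unbalanced}
|[\xi]|\lesssim\ka^{(j-l)/2}\,|\na^l\ps|\,.
\end{equation}

{\bf Step 3.} For even $j$ let $\beta_j$ be the maximum of $\ka^{-j/2}|[\xi]|$ over
all words $\xi$ of length $j$ and weight $0$ in the letters $v,\bar v$. We claim
that for $2\le j\le l-3$,
\begin{equation}\label{balanced}
\beta_j\lesssim\beta_{j+2}+\ka^{-(l+3)/2}\,|\na R|\,|\na^l\ps|\,.
\end{equation}
As $\ps$ is real, we may conjugate and assume that the word is $v\xi$, where $\xi$
has length $j-1$ and weight $-\la$. Apply $\na_v$ to \eqref{ricci} with
$T=\na^{j-1}\ps$ and evaluate on $(v,\bar v,\xi)$. The result is
\[
[vv\bar v\xi]-[v\bar vv\xi]=(\Xi\cdot\na^{j-1}\ps)(\xi)+\la\,[v\xi]\,.
\]
The two words on the left have length $j+2$ and weight $0$. To treat the first term
on the right, use \eqref{Xi} and expand $\Xi v$ in an orthonormal basis of
eigenvectors $e\perp v$. The term becomes a combination, with coefficients
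$\lesssim|\na R|$, of quantities $[\xi']$, where $\xi'$ arises from $\xi$ by
replacing one letter $v$ with some $e$. Then $\on{wt}\xi'=-2\la+\la'$, which has
modulus at least $\ka/2$ by \eqref{gap}. So \eqref{unbalanced} gives
$|[\xi']|\lesssim\ka^{(j-1-l)/2}|\na^l\ps|$. Dividing by $\ka^{1+j/2}$ proves
\eqref{balanced}.

Both words in \eqref{varQ} have weight $0$, so
$|D_\ps Q(v)|\le\ka^2(\beta_4+\beta_2)$. We conclude by iterating \eqref{balanced}
and using $\beta_{l-1}\lesssim\ka^{(1-l)/2}|\na^{l-1}\ps|$.
\end{proof}

\begin{theorem}\label{Mbound}
For all $\ph\in B_N$ we have $M(\ph)\lesssim_N1$.
\end{theorem}

\begin{proof}
Let $\ph(t)$, $0\le t\le1$, be a smooth path from $0$ of length less than $N$.

Suppose first that $n\le2$. By Lem.~\ref{sobolev} and \eqref{controls},
\[
\dot M\lesssim\|\dot g\|_{L^\infty}\lesssim M^{n/2}\|\dot\ph\|_\ph
\le M\|\dot\ph\|_\ph
\]
almost everywhere, and Gronwall's inequality applies.

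Now let $n\ge3$. Put $\gamma=n(n+2)/4$, and let $l$ be the least odd integer with
$l\ge4\gamma+1=(n+1)^2$. Then $l+n+1\le s$ by \eqref{order}. The function
\[
K(t)=\max\Big(1,\ \max_{t'\le t}\ka(\ph(t'))\Big)
\]
is Lipschitz and non-decreasing. Lemmas \ref{sobolev} and \ref{Mkappa} give
\[
\|\na^j\dot\ph\|_{L^\infty}\lesssim_NK^\gamma\|\dot\ph\|_\ph\,,\qquad 0\le j\le l\,.
\]
By Lem.~\ref{gradR} the derivative of $\max_X(1+|\na R|^2)^{1/2}$ is
$\lesssim_NK^{1+\gamma}\|\dot\ph\|_\ph$. Integrating and using the monotonicity of
$K$, we find that $\|\na R\|_{L^\infty}\lesssim_NK^{1+\gamma}$ at every time.

On the open set of times where $\ka<K$, the function $K$ is locally constant. At
almost every other time $\ka=K$ and $\dot K=\dot\ka$, and Lem.~\ref{key} gives
\[
\dot K\lesssim_N\big(K^{(5-l)/2+\gamma}+K^{(3-l)/2+2\gamma}\big)\|\dot\ph\|_\ph\,.
\]
Since $l\ge4\gamma+1$ and $\gamma\ge1$, both exponents are at most $1$. Gronwall's
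inequality gives $K\lesssim_N1$, and Lem.~\ref{Mkappa} completes the proof.
\end{proof}

\section{Completeness and Minimizing Geodesics}

The Sobolev constant is now uniformly bounded on $B_N$. This allows us to compare
$G$ with the fixed $H^k$-norm.

\begin{proof}[Proof of Theorem \ref{balls}]
By Thm.~\ref{Mbound}, Lem.~\ref{sobolev}, \eqref{interp} and \eqref{controls}, we
have for $\ph\in B_N$ and $h=D_\ps g$,
\begin{equation}\label{hbound}
\|\na^jh\|_{L^{2s/j}}\lesssim_N\|\ps\|_\ph\,,\qquad0\le j\le s\,,
\end{equation}
where $L^{2s/0}=L^\infty$. Take a smooth path from $0$ of length less than $N$.
Integrating \eqref{hbound} with $j=0$ along it gives
$\om\lesssim_N\om_\ph\lesssim_N\om$.

Let $\Theta=\na-\na^0$ be the difference between the connections of $g_\ph$ and
$g_0$. Along the path $\p_t\Theta$ is linear in $\na\dot g$, and commuting $\p_t$
with $\na$ gives
\[
|\p_t\na^{j-1}\Theta|\lesssim|\na^j\dot g|
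+\sum_{i=1}^{j-1}|\na^i\dot g|\,|\na^{j-1-i}\Theta|\,.
\]
Put $y_j=\|\na^{j-1}\Theta\|_{L^{2s/j}}$ for $1\le j\le s$. H\"older's inequality
and \eqref{hbound} yield
\[
\dot y_j\lesssim_N(1+y_1+\dots+y_j)\,\|\dot\ph\|_\ph\,,
\]
where the term $y_j$ accounts for the variation of the norm. Thus
$y_j\lesssim_N1$ by Gronwall's inequality.

For $j\le s$ the tensor $(\na^0)^jh$ is a sum of terms
$\na^{i_1-1}\Theta*\dots*\na^{i_r-1}\Theta*\na^{i_0}h$ with $i_0+\dots+i_r=j$. By
H\"older's inequality the $L^{2s/j}$-norm of each is $\lesssim_N\|\ps\|_\ph$. Hence
$\|h\|_{H^s}\lesssim_N\|\ps\|_\ph$. The elliptic estimate for the Laplacian of $g_0$
gives $\|\ps\|_{H^k}\lesssim\|h\|_{H^s}+\|\ps\|_{H^0}\lesssim_N\|\ps\|_\ph$.
\end{proof}

Paths in $\cH^k$ can be approximated in $H^1([0,1],H^k)$ by smooth ones, and $G$ is
continuous. Therefore Thm.~\ref{balls} also holds on metric balls of $\cH^k$, for
all $\ps\in H^k$. In particular $G$ is a smooth strong Riemannian metric on $\cH^k$.
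Its geodesic equation is a smooth ODE, and its distance induces the $H^k$-topology
\cite[Ch.~VII]{Lang}. The passage from such estimates to the next theorem follows
\cite{Bruveris15} and \cite[Thm.~2.1]{BMW}.

\begin{theorem}\label{HR}
The manifold $(\cH^k,G)$ is metrically and geodesically complete, and any two of its
points are joined by a minimizing geodesic.
\end{theorem}

\begin{proof}
Almost minimizing paths between points of a ball stay in the ball of triple radius.
Hence the inclusion $\cH^k\to H^k$ is Lipschitz on every metric ball. A Cauchy
sequence therefore converges in $H^k$, and its limit satisfies $\om_\ph\ge c\,\om$
for some $c>0$. This proves metric completeness. For strong metrics it implies
geodesic completeness \cite[Ch.~VIII, Prop.~6.5]{Lang}.

Let $\cP=H^1([0,1],H^k)$. On the open subset of paths with values in $\cH^k$ we have
the smooth maps
\[
\Phi(\ph)=P_\ph\dot\ph\in L^2([0,1],H^0)\,,\qquad\cE(\ph)=\|\Phi(\ph)\|^2\,,
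\]
and $\cE$ is the energy. A minimizing sequence $\ph_i$ with given endpoints stays in
a metric ball. So it is bounded in $\cP$ and satisfies $\om_{\ph_i}\ge c\,\om$. A
subsequence converges weakly in $\cP$ to some $\ph$. The embedding
\begin{equation}\label{compact}
\cP\hookrightarrow C([0,1],H^{k-1/2})
\end{equation}
is compact, by the theorems of Rellich and Arzel\`a--Ascoli. Thus
$\om_\ph\ge c\,\om$, and by Lem.~\ref{smoothP} we have
$\Phi(\ph_i)\rightharpoonup\Phi(\ph)$ in $L^2([0,1],H^{-1/2})$. The sequence
$\Phi(\ph_i)$ is bounded in $L^2([0,1],H^0)$, so it converges weakly there as well.
Hence $\cE(\ph)\le\liminf\cE(\ph_i)$, and $\ph$ is a minimizing geodesic.
\end{proof}

It remains to return to smooth potentials. For the initial value problem we use the
argument of Ebin and Marsden \cite{EM}, with the complex structure as a parameter.

\begin{lemma}\label{IVP}
Let $\ph:\mathbb R\to\cH^k$ be a geodesic such that $\ph(t_0)$ and $\dot\ph(t_0)$
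are smooth for some $t_0$. Then $\ph$ is smooth on $\mathbb R\times X$.
\end{lemma}

\begin{proof}
In the notation of Sect.~\ref{moving}, $\ph\circ\chi_\ta$ is a geodesic of $G^\ta$.
Its initial data at $t_0$ depend smoothly on $\ta$ in $H^k\times H^k$, and so does
the geodesic spray of $G^\ta$. By the smooth dependence of solutions of ODEs on
parameters, $(\ta,t)\mapsto\ph(t)\circ\chi_\ta\in H^k$ is smooth. Hence
$Z^p\p_t^q\ph\in C(\mathbb R,H^k)$ for all $p,q$ and all $Z$.
\end{proof}

For the boundary value problem, equivariance is known to give smoothness between
non-conjugate endpoints in the case of curves \cite{Bruveris17}. We need no such
assumption, because the Hessian of the energy is a Fredholm operator; compare
\cite{MP} for diffeomorphism groups.

\begin{lemma}\label{BVP}
Let $\ph:\mathbb R\to\cH^k$ be a geodesic such that $\ph(0)$ and $\ph(1)$ are
smooth. Then $\ph$ is smooth on $\mathbb R\times X$.
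\end{lemma}

\begin{proof}
Restrict $\ph$ to $[0,1]$, and let $\cP_0\subset\cP$ consist of the paths vanishing
at both ends.

{\bf Step 1.} The Hessian of $\cE$ at $\ph$, viewed as an operator
$\cP_0\to\cP_0^*$, is the sum of a coercive operator and a compact one. Indeed,
\[
\tfrac12d^2\cE(\eta,\eta')=\langle d\Phi\,\eta,d\Phi\,\eta'\rangle
+\langle\Phi,d^2\Phi(\eta,\eta')\rangle\,.
\]
We have $d\Phi\,\eta=P_\ph\dot\eta+(D_\eta P)\dot\ph$, and so by Thm.~\ref{balls},
\[
\|\dot\eta(t)\|_{H^k}\lesssim_\ph\|(d\Phi\,\eta)(t)\|_{H^0}+\|\eta(t)\|_{H^k}\,.
\]
As $\eta(0)=0$, Gronwall's inequality gives
$\|\eta\|_{\cP}\lesssim_\ph\|d\Phi\,\eta\|$. Thus the first form is coercive. Next,
\[
d^2\Phi(\eta,\eta')=(D_\eta P)\dot\eta'+(D_{\eta'}P)\dot\eta
+(D_\eta D_{\eta'}P)\dot\ph\,.
\]
If $\eta_i,\eta_i'\rightharpoonup0$ in $\cP_0$, then $d^2\Phi(\eta_i,\eta_i')$ is
bounded in $L^2([0,1],H^0)$. By \eqref{compact} and Lem.~\ref{smoothP} it tends to
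zero in $L^2([0,1],H^{-1/2})$. Its product with the fixed element $\Phi$ therefore
tends to zero, which means that the second form is compact.

{\bf Step 2.} The functionals $\eta\mapsto\int_0^1\!\int_X\eta\zeta\ud\mu_0\ud t$,
with $\zeta$ smooth, separate points of $\cP_0$ and are thus dense in $\cP_0^*$.
Approximating the compact part of the Hessian, we find a finite rank operator
$\Lambda:\cP_0\to\cP_0^*$ that factors through finitely many of these functionals
and makes $d^2\cE+\Lambda$ invertible.

Let $\cE^\ta$ be the energy of $G^\ta$, and put
\[
\ell(t)=(1-t)\ph(0)+t\ph(1)\,,\qquad\eta^\ta=(\ph-\ell)\circ\chi_\ta\,.
\]
Since $\ell$ is smooth, the map
$\Psi(\ta,\eta)=d\cE^\ta(\ell\circ\chi_\ta+\eta)|_{\cP_0}$ is smooth near
$(0,\eta^0)$. We have $\Psi(\ta,\eta^\ta)=0$, because $\ph\circ\chi_\ta$ is a
geodesic of $G^\ta$. The curve $\ta\mapsto\eta^\ta$ is continuous in $\cP_0$. The
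curve $f(\ta)=\Lambda\eta^\ta$ is smooth, since a change of variables moves
$\chi_\ta$ onto the smooth densities $\zeta\ud\mu_0$. By the implicit function
theorem the equation
\[
\Psi(\ta,\eta)+\Lambda\eta=f(\ta)
\]
has, for small $\ta$, a unique solution near $\eta^0$, and this solution is smooth
in $\ta$. It must be $\eta^\ta$. Hence $Z^p\ph\in\cP$ for all $p$ and all $Z$. By
Sect.~\ref{moving}, both $\ph(t)$ and $\dot\ph(t)$ are smooth for almost every
$t\in[0,1]$, and Lem.~\ref{IVP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Thm.~\ref{HR} together with Lem.~\ref{IVP} and
Lem.~\ref{BVP}. The smooth geodesic in (2) minimizes length in $\cH^k$, so the
inclusion $\cH\to\cH^k$ preserves distances. Its image is dense, and (3) follows
from Thm.~\ref{HR}.
\end{proof}

\begin{remark}
Let $I$ be the Monge--Amp\`ere energy, defined by $I(0)=0$ and
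$D_\ps I=\int\ps\ud\mu_\ph$. Adding a constant to $\ph$ is an isometry, and
$G_\ph(1,\ps)=a_0D_\ps I$. Hence $\cH$ is the Riemannian product of a line and
$I^{-1}(0)$. The second factor is identified with the space of K\"ahler forms in
$[\om]$, and Thm.~\ref{main} therefore holds for that space as well.
\end{remark}

\end{document}
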